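\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\uv}{\underline v}
\newcommand{\ux}{\underline x}
\newcommand{\phihat}{\hat\phi}
\newcommand{\E}{\mathbb E}
\newcommand{\Eh}{\hat{\mathbb E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\ceq}{\mathrel{\mathop:}=}

\begin{document}

\title{Optimal Project Management: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the main theorem of Bonatti, Cetemen, and Toikka (2026), which characterizes the optimal contract for a risk-averse agent who saves in private and steers a Brownian project toward a target. Global incentive compatibility follows from one identity for the agent's flow utility and the inequality $e^y\geq 1+y$. It requires no localization and no estimate of continuation values off the path. The shape of the contract and its comparison with the first best are read off one explicit integral. The argument also removes two hypotheses from the verification result and sharpens the bounds on the effort and value lost to moral hazard.
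\end{abstract}

\section{Introduction}

An agent in charge of a long project can depart from his contract in many ways. He can shirk and save against the poor results he then expects, or borrow now and plan to work off the debt. First-order conditions readily suggest an optimal contract. The hard part is to show that no joint deviation pays when the horizon is infinite and utility is unbounded below. One must then extract the contract's properties from a nonlinear free-boundary problem.

\citet*{bct}, henceforth BCT, carry out both tasks for an agent with constant absolute risk aversion (CARA) who controls the drift of a project's progress. Their central result is that the optimal contract implements the policy of a planner whose effort cost is inflated by a constant $\kappa>1$. Effort rises with progress but stays below the first best, and the project is abandoned sooner. We refer to this characterization, their Propositions 3, 4, and 6, as the main theorem. It rests on their Proposition 11, which verifies incentive compatibility against all deviations that meet an almost sure no-Ponzi condition, even when the agent can also gamble on breakdowns.

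This paper proves all four propositions from the primitives by a simpler route. The only outside inputs are textbook facts of stochastic calculus, which we list in the Appendix.

\paragraph{Main Results} The main simplification is in the verification. BCT first show that the payoff from deviating for a while and then obeying is a local supermartingale. They next derive the dynamics of the agent's total wealth and use them to bound his continuation value at every stopping time. Finally, they use the bound to remove the localization.

We evaluate the deviation directly. Under any strategy, the agent's flow utility is a negative constant times $L_te^{\eta z_t}$, where $L$ is a positive martingale, $\eta$ is his risk aversion, and $z$ is a shortfall in net consumption. The budget constraint gives $z$ a nonnegative present value on almost every path. Weighting paths by $L_T$ for a fixed date $T$ and applying $e^y\geq1+y$ shows that the deviation gains at most a constant times $e^{-rT}$. As $T$ is arbitrary, it gains nothing. The end of the project plays no role in this argument, so we can drop BCT's assumption that the contract is constant from then on. We also allow breakdowns to be rewarded, an extension they anticipate. The same identity shows that the first-order condition for effort is necessary.

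The second simplification is in the planner's problem. BCT obtain monotonicity, convexity, and the comparison with the first best through a series of arguments by contradiction, including a fourth-order expansion at the termination threshold. We instead define the value function by an integral from which these properties can be read. This gives stronger conclusions. Effort under moral hazard is less than $1/\sqrt\kappa$ times first-best effort, and the constant $\kappa-1$ in BCT's bound on the loss of value improves to $\sqrt\kappa-1$.

For completeness, we also deduce that moral hazard delays success, makes it less likely, and reduces the project's scope (BCT's Propositions 7 and 8). We do not revisit their other comparative statics, their implementations, or their descriptions of optimal resets and optimal risk taking.

\paragraph{Related Literature} The model and the results we reprove are due to BCT. The local incentive conditions and the adjusted effort cost come from \citet{he}, who builds on \citet{hm} and \citet{sannikov}. The planner's problem is a single-agent case of \citet{georgiadis}. \citet*{bks} give an earlier verification under an almost sure no-Ponzi condition, for a savings problem with Ornstein--Uhlenbeck income.

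We borrow three ideas from BCT's proofs. They too combine a pathwise budget constraint with convexity of the exponential. There it yields a bound up to a multiplicative constant, which then feeds the localization. With our weights it yields the exact bound. Next, writing the squared slope of the value function in terms of its level is the device of their Lemma A.3, which they derive from their earlier results and apply only to resets. We make it the starting point, and add the observation that ranks efforts. Finally, the coupling argument for our Proposition~\ref{P:coupling} is theirs.

Factoring a stochastic exponential out of CARA utility is familiar from finite-horizon contracting; see, e.g., \citet*{cpt}. Pricing deviations by marginal utility is the duality method of \citet*{kls} and \citet{coxhuang}, developed for exponential utility by \citet{delbaen}. Our contribution is to stop the pricing martingale at a fixed date, which makes the method work with hidden effort and a budget constraint that holds only almost surely. Close in spirit, \citet*{hhj} simplify the verification for the infinite-horizon Merton problem by a different method, perturbing the utility function.

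\paragraph{Outline} Section~\ref{S:model} recalls the model, and Section~\ref{S:planner} solves the planner's problem. Section~\ref{S:hidden} contains the main theorem. Section~\ref{S:risk} states the verification result in its general form, and Section~\ref{S:conc} closes. The Appendix collects the proofs. The proof of the verification result, Proposition~\ref{P:verify}, can be read on its own.

\section{Baseline Model}\label{S:model}

We work in BCT's model and largely keep their notation.

\paragraph{Project Technology} Progress $X$ is public, starts from $X_0=0$, and follows
\[
  dX_t=A_t\,dt+\sigma\,dZ_t .
\]
Here $A_t\geq0$ is the agent's hidden effort, $\sigma>0$, and $Z$ is a Brownian motion. The project succeeds when $X$ hits $\bar x>0$, unless the principal has terminated it earlier.

\paragraph{Payoffs} The discount rate and the interest rate both equal $r>0$. Stopping at progress $x$ gives the risk-neutral principal $B(x)$, where $B(\bar x)=b$ and $B(x)=\uv\in(0,b)$ for $x<\bar x$. The agent's flow utility from effort $a$ and consumption $c$ is
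\[
  u(a,c)\ceq-\tfrac1\eta\,e^{-\eta(c-h(a))},\qquad h(a)\ceq\tfrac\phi2a^2,
\]
with $\eta,\phi>0$. A lifetime utility $w<0$ has certainty equivalent $CE(w)\ceq-\frac1{\eta r}\ln(-\eta rw)$.

\paragraph{Contracting} All processes are progressively measurable with respect to the public history $(\mathcal F_t)$. A contract $(A,C,\tau)$ specifies recommended effort $A$, real-valued payments $C$, and a finite stopping time $\tau$ no later than the hitting time of $\bar x$.

A \emph{strategy} for the agent consists of effort $\hat A\geq0$ and consumption $\hat C$. It comes with a law for $X$, with expectation $\Eh$, under which $\hat Z_t\ceq(X_t-\int_0^t\hat A_s\,ds)/\sigma$ is a Brownian motion. The agent's hidden savings must satisfy
\begin{equation}\label{budget}
  \dot S_t=rS_t+C_t-\hat C_t,\qquad S_0=0,\qquad \lim_{t\to\infty}e^{-rt}S_t=0\quad\text{a.s.}
\end{equation}
His payoff is $\Eh\int_0^\infty e^{-rt}u(\hat A_t,\hat C_t)\,dt$. Since $u(a,c)\leq c-h(a)$, this is $-\infty$ unless $\int_0^t\hat A_s^2\,ds<\infty$ a.s.\ for all $t$, so we may assume the latter. Strategies are not otherwise restricted.

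The contract is \emph{incentive compatible} if obedience, $(\hat A,\hat C)=(A,C)$, is an optimal strategy. We write $\E$ for the expectation under obedience. The principal maximizes
\begin{equation}\label{principal}
  \E\Big[e^{-r\tau}B(X_\tau)-\int_0^\infty e^{-rt}C_t\,dt\Big]
\end{equation}
over incentive-compatible contracts that give the agent a nonnegative certainty equivalent. Contracts with infinite expected payments give her $-\infty$ and are disregarded.

\section{Observable Effort}\label{S:planner}

Consider a planner who starts from progress $x\leq\bar x$ and buys effort at flow cost $ka^2/2$, where $k>0$. She solves
\begin{equation}\label{planner}
  \max_{A,\tau}\ \E_x\Big[e^{-r\tau}B(X_\tau)-\int_0^\tau e^{-rt}\,\tfrac k2A_t^2\,dt\Big].
\end{equation}
The first best is the case $k=\phi$. The Hamilton--Jacobi--Bellman (HJB) equation is
\begin{equation}\label{hjb}
  rv=\max_{a\geq0}\Big\{av'-\tfrac k2a^2\Big\}+\tfrac{\sigma^2}2v''.
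\end{equation}
For increasing $v$, it is a linear first-order equation for $(v')^2$ as a function of the level $y=v$. This suggests the following definitions. For $y\geq\uv$, let
\begin{equation}\label{F}
  F_k(y)\ceq\frac{4r}{\sigma^2}\int_0^{y-\uv}(y-s)\,e^{-2s/(k\sigma^2)}\,ds .
\end{equation}
Define a threshold $\ux_k$ and a function $v_k$ on $[\ux_k,\bar x]$ by
\begin{equation}\label{quad}
  \bar x-\ux_k=\int_{\uv}^b\frac{dy}{\sqrt{F_k(y)}},\qquad
  \bar x-x=\int_{v_k(x)}^b\frac{dy}{\sqrt{F_k(y)}} .
\end{equation}
Put $v_k\ceq\uv$ below $\ux_k$, let $a_k\ceq v_k'/k$, and let $\tau_k$ be the exit time of $X$ from $(\ux_k,\bar x)$.

\begin{proposition}\label{P:planner}
The planner's value is $v_k$, and effort $a_k(X_t)$ with stopping time $\tau_k$ attains it. The pair $(\ux_k,v_k)$ is the unique smooth solution to \eqref{hjb} on an interval $[\ux,\bar x]$ with $v(\ux)=\uv$, $v'(\ux)=0$, and $v(\bar x)=b$. Moreover:
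\begin{enumerate}[label=(\roman*)]
\item Progress is valuable: $v_k'>0$ on $(\ux_k,\bar x]$.
\item Its marginal value and effort rise toward the target: $v_k''>0$ and $a_k'>0$ on $[\ux_k,\bar x]$.
\item Discounted effort has no drift: under this policy, $e^{-rt}a_k(X_t)$ stopped at $\tau_k$ is a martingale.
\end{enumerate}
\end{proposition}

The effect of the cost parameter comes down to two features of \eqref{F}: $F_k$ increases in $k$, while $F_k/k$ decreases in $k$.

\begin{proposition}\label{P:cost}
Let $k_1>k_2$, and index the corresponding solutions by $1$ and $2$.
\begin{enumerate}[label=(\roman*)]
\item Costlier effort raises the threshold: $\ux_1>\ux_2$.
\item It lowers the value: $v_1<v_2$ on $(\ux_2,\bar x)$.
\item It lowers spending on effort: $k_1a_1^2<k_2a_2^2$ on $(\ux_2,\bar x]$.
\end{enumerate}
\end{proposition}

\section{Unobservable Effort}\label{S:hidden}

We now show that the principal's problem reduces to the planner's problem with $k=\phihat$, where
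\[
  \phihat\ceq\kappa\phi,\qquad\kappa\ceq1+\phi\eta r\sigma^2 .
\]

\subsection{Incentive Compatibility}

The local conditions for incentive compatibility involve a process $W<0$ and a sensitivity $\beta$. They are
\begin{gather}
  u(A_t,C_t)=rW_t,\qquad dW_t=-\eta rW_t\,\beta_t\,(dX_t-A_t\,dt),\label{euler}\\
  A_t=\max\{\beta_t,0\}/\phi .\label{ic}
\end{gather}
The first equation is equivalent to $C_t=h(A_t)+r\,CE(W_t)$. Condition \eqref{ic} says that $A_t$ maximizes $\beta_ta-h(a)$ over $a\geq0$.

Because the equation for $W$ is linear, it can be solved under any strategy $(\hat A,\hat C)$. Writing $\cE$ for the stochastic exponential, we get $W_t=W_0L_te^{-\eta rG_t}$, where
\[
  L\ceq\cE\Big(-\eta r\sigma\int_0^\cdot\beta_s\,d\hat Z_s\Big),\qquad
  G_t\ceq\int_0^t\beta_s(\hat A_s-A_s)\,ds .
\]
Thus \eqref{euler} and the exponential form of $u$ give the key identity
\begin{equation}\label{identity}
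  u(\hat A_t,\hat C_t)=rW_0\,L_t\,e^{\eta z_t},\qquad
  z_t\ceq C_t-\hat C_t+h(\hat A_t)-h(A_t)-rG_t .
\end{equation}
The factor $L$ carries the agent's luck. The term $z$ is his shortfall in consumption net of effort costs, after crediting him with interest on the extra earnings $G$. Under obedience, $z=0$.

If \eqref{ic} fails, the agent can make $z$ nonpositive at all times and negative at some. This leads to the necessary conditions of \citet{he}, for which we give a full proof.

\begin{lemma}\label{L:necessary}
In an incentive-compatible contract with a finite payoff to the agent, his continuation utility $W$ satisfies \eqref{euler} and \eqref{ic} for some $\beta$, up to null sets of times and paths.
\end{lemma}

These conditions put a floor on the cost of inducing effort.

\begin{lemma}\label{L:pay}
For a contract as in Lemma~\ref{L:necessary},
\[
  \E\int_0^\infty e^{-rt}C_t\,dt\ \geq\ CE(W_0)+\E\int_0^\infty e^{-rt}\,\tfrac{\phihat}2A_t^2\,dt ,
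\]
with equality if $\beta$ is nonnegative and bounded.
\end{lemma}

Conversely, if \eqref{ic} holds and $\beta$ is bounded, then no strategy can give $z$ a negative present value. Were $L$ uniformly integrable, we could replace $L_t$ by $L_\infty$ in the agent's expected payoff and conclude by convexity, path by path. But it need not be: for constant $\beta>0$, we have $L_\infty=0$. Using $L_T$ instead creates an error of order $e^{-rT}$, which is enough. This is the whole proof of Proposition~\ref{P:verify} below, which shows in particular that \eqref{euler} and \eqref{ic} with bounded $\beta$ imply incentive compatibility.

\subsection{The Optimal Contract}

Write $(\pi,a,\ux)$ for $(v_k,a_k,\ux_k)$ when $k=\phihat$, and $(v,a^{FB},\ux^{FB})$ when $k=\phi$. Consider the following contract. The project stops at the exit time $\tau$ from $(\ux,\bar x)$. Effort is $A_t=a(X_t)$ until $\tau$ and zero afterwards. Payments are determined by \eqref{euler} with $\beta=\phi A$ and $CE(W_0)=0$; explicitly,
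\[
  C_t=h(A_t)+r\int_0^t\Big[\beta_s\,(dX_s-A_s\,ds)+\tfrac{\eta r\sigma^2}2\beta_s^2\,ds\Big].
\]
The next two propositions make up the main theorem.

\begin{proposition}\label{P:optimal}
This contract is incentive compatible and optimal, and it gives the principal $\pi(0)$. The project value $\pi$ solves \eqref{hjb} with $k=\phihat$, subject to $\pi(\ux)=\uv$, $\pi'(\ux)=0$, and $\pi(\bar x)=b$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item The project gains value at an increasing rate: $\pi'>0$ on $(\ux,\bar x]$ and $\pi''>0$ on $[\ux,\bar x]$.
\item Incentives strengthen toward the target: effort $a=\pi'/\phihat$ and the sensitivity $\phi a=\pi'/\kappa$ have positive derivatives on $[\ux,\bar x]$.
\item Discounted effort has no drift: $e^{-rt}a(X_t)$ stopped at $\tau$ is a martingale.
\end{enumerate}
\end{proposition}

The same proof shows that, starting from progress $x$ with promised utility $w$, the principal's value is $\pi(x)-CE(w)$. There is no need to guess this form or to study an HJB equation in two states.

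\begin{proposition}\label{P:compare}
The optimal contract compares with the first best as follows.
\begin{enumerate}[label=(\roman*)]
\item The loss of value is positive and bounded:
\[
  0<v(x)-\pi(x)<(\sqrt\kappa-1)\,(b-v(x))\quad\text{for all }x\in(\ux^{FB},\bar x).
\]
\item The project is abandoned at a higher level of progress: $\ux>\ux^{FB}$.
\item Effort falls by more than a fixed factor: $a(x)<a^{FB}(x)/\sqrt\kappa$ for all $x\in(\ux^{FB},\bar x]$.
\end{enumerate}
\end{proposition}

BCT's Proposition 6 has $\kappa-1=\phi\eta r\sigma^2$ in part (i), which is more than twice $\sqrt\kappa-1$, and $a<a^{FB}$ in part (iii).

We record two further conclusions of BCT. The first ranks the paths of progress.

\begin{proposition}\label{P:coupling}
Let $\ux^{FB}<0$. Drive first-best progress $X^{FB}$ and second-best progress $X$ by one Brownian motion, and let $\tau^{FB}$ and $\tau$ be their stopping times. Almost surely, $X^{FB}_{t\wedge\tau^{FB}}>X_t$ for $0<t<\tau$; a second-best success comes strictly after a first-best success; and a first-best termination comes strictly after a second-best termination. Success is strictly more likely in the first best.
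\end{proposition}

The second lets the principal choose the project's scope. She may stop at any finite time and collect $B(x)=\max\{\uv,b(x)\}$. The benefit $b(\cdot)$ is strictly increasing, concave, and differentiable, with $b(0)<\uv<b(\infty)$ and $b'(\infty)=0$.

\begin{proposition}\label{P:scope}
With endogenous scope, the second best and the first best are given by the solutions above for suitable targets $\bar x$ and $\bar x^{FB}$. These satisfy $\bar x<\bar x^{FB}$, and the termination thresholds satisfy $\ux>\ux^{FB}$.
\end{proposition}

\section{Risk of Breakdowns}\label{S:risk}

In BCT's general setting, the agent also makes a hidden choice of risk $Q_t\in\{0,1\}$. Progress has drift $A_t+gQ_t$, and a public counting process $N$ of breakdowns has intensity $\lambda_0+\lambda_rQ_t$. The project stops no later than the first breakdown. Contracts and strategies now include the risk choice and may depend on $N$. The baseline model is the case $g=\lambda_0=\lambda_r=0$.

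With a predictable sensitivity $\psi$ to breakdowns, the local conditions are $u(A_t,C_t)=rW_t$ and
\begin{gather}
  dW_t=-\eta rW_{t-}\Big[\beta_t\big(dX_t-(A_t+gQ_t)\,dt\big)
  +\psi_t\big(dN_t-(\lambda_0+\lambda_rQ_t)\,dt\big)\Big],\label{Wrisk}\\
  (A_t,Q_t)\in\operatorname*{arg\,max}_{a\geq0,\ q\in\{0,1\}}
  \big\{\beta_ta-h(a)+(g\beta_t+\lambda_r\psi_t)\,q\big\}.\label{icrisk}
\end{gather}
These restate the conditions of BCT's Lemma 5. As there, they describe how the contract's terms are computed from the public history, so they hold whichever strategy generates that history.

\begin{proposition}\label{P:verify}
Let $g,\lambda_0,\lambda_r\geq0$. Suppose that a contract and a process $W$ satisfy $u(A_t,C_t)=rW_t$, \eqref{Wrisk}, and \eqref{icrisk}, where $\eta r\psi<1$ and the processes $\beta$ and $\ln(1-\eta r\psi)$ are bounded. Then $W$ is the continuation utility from obedience, and no strategy gives the agent more than $W_0$.
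\end{proposition}

If $\psi$ is bounded and nonpositive, then $\ln(1-\eta r\psi)$ is bounded. The result therefore contains BCT's Proposition 11. It makes no assumption about the contract after $\tau$, and it applies equally to relationships that never end.

\section{Conclusion}\label{S:conc}

BCT's characterization of the optimal contract follows from two formulas. Identity \eqref{identity} settles the agent's problem, and the integral \eqref{F} settles the planner's. The verification uses nothing about the effort cost beyond \eqref{icrisk}, $h\geq0$, and boundedness of $h(A)$, and nothing about when the project stops. It can thus be applied to other models with CARA utility, hidden savings, and bounded sensitivities.

\newpage
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Standard Facts}

We use the following facts from stochastic calculus.
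\begin{enumerate}[label=(\alph*)]
\item It\^o's formula holds for $C^1$ functions that are $C^2$ off a finite set, with finite one-sided limits of the second derivative \citep[Section 3.6]{ks}.
\item If $M$ is a local martingale with $M_0=0$ and jumps greater than $-1$, then $\cE(M)$ is a positive local martingale, so its mean is at most one. It is a martingale if $d\langle M\rangle_t\leq c\,dt$ for a constant $c$, as Gronwall's inequality then bounds its stopped second moments by $e^{ct}$.
\item Changing the drift of $X$ by a bounded process on a bounded time interval yields an equivalent law (Girsanov's theorem; \citealp[Section 3.5]{ks}).
\item Let $dX_t=A_t\,dt+\sigma\,dZ_t$, with $A$ adapted to $X$ and $\int_0^tA_s^2\,ds<\infty$ a.s. On finite horizons, the law of $X$ is absolutely continuous with respect to the law with zero drift \citep[Theorem 7.5]{ls}. Hence every martingale in the filtration of $X$ is a constant plus a stochastic integral with respect to $Z$ \citep[Theorem III.5.24]{js}.
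\end{enumerate}
By the first part of (d), an integral with respect to $X$ that is defined under zero drift is defined under every strategy. This applies to the payments in Proposition~\ref{P:optimal}.

\subsection*{Proof of Proposition~\ref{P:planner}}

We drop the subscript $k$. By \eqref{F}, $F$ is smooth, $F(\uv)=0$, and $F'>0$ on $[\uv,\infty)$, because $\uv>0$ and both the integrand and the upper limit increase in $y$. The integrals in \eqref{quad} therefore converge. Substituting $s\mapsto y-s$ in \eqref{F} and differentiating gives
\begin{equation}\label{Fode}
  ry=\frac{F(y)}{2k}+\frac{\sigma^2}4F'(y).
\end{equation}
Differentiating \eqref{quad} gives, on $(\ux,\bar x]$ and by continuity at $\ux$,
\[
  v'=\sqrt{F(v)},\qquad v''=\tfrac12F'(v)>0 .
\]
So $v$ is smooth on $[\ux,\bar x]$, meets the boundary conditions, and satisfies (i) and (ii). Equation \eqref{Fode} at $y=v$ is \eqref{hjb}, with maximizer $a=v'/k$. For uniqueness, note that \eqref{quad} continues $v$ as an increasing solution beyond $\bar x$. Any solution that starts with value $\uv$ and slope zero is a translate of this one, and $v(\bar x)=b$ fixes the translation.

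Differentiating \eqref{hjb} gives $ra=aa'+\frac{\sigma^2}2a''$. Hence $d(e^{-rt}a(X_t))=e^{-rt}\sigma a'(X_t)\,dZ_t$ until the exit time. As $a'$ is bounded, (iii) follows.

It remains to prove optimality. On $(-\infty,\bar x]$, the function $v$ is $C^1$ with bounded derivative, $v\geq B$, and \eqref{hjb} holds with ``$\geq$'' away from $\ux$. By (a), for any policy $(A,\tau)$,
\begin{equation}\label{plannerbound}
  e^{-r\tau}B(X_\tau)-\int_0^\tau e^{-rt}\,\tfrac k2A_t^2\,dt
  \ \leq\ v(x)+\sigma\int_0^\tau e^{-rt}v'(X_t)\,dZ_t .
\end{equation}
The stochastic integral is bounded in $L^2$, so the right side has mean $v(x)$. Equality holds for the proposed policy, whose exit time is finite because the drift is nonnegative. \qed

\subsection*{Proof of Proposition~\ref{P:cost}}

Fix $y>\uv$. By \eqref{F}, $F_k(y)$ is strictly increasing in $k$, so (i) and (ii) follow from \eqref{quad}. Substituting $s\mapsto ks$ gives
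\[
  \frac{F_k(y)}k=\frac{4r}{\sigma^2}\int_0^{(y-\uv)/k}(y-ks)\,e^{-2s/\sigma^2}\,ds,
\]
which is strictly decreasing in $k$. Hence, on $(\ux_2,\bar x]$,
\[
  k_1a_1^2=\frac{F_1(v_1)}{k_1}\leq\frac{F_1(v_2)}{k_1}<\frac{F_2(v_2)}{k_2}=k_2a_2^2 .
\]
This is (iii). \qed

\subsection*{Proof of Lemma~\ref{L:necessary}}

Write $u_t\ceq u(A_t,C_t)$, so that $W_t=\E[\int_t^\infty e^{-r(s-t)}u_s\,ds\mid\mathcal F_t]$. Fix a date $T$. If $\gamma$ has integrable paths and vanishes after $T$, and $G_t\ceq\int_0^t\gamma_s\,ds$, then consuming $C+\gamma-rG$ is feasible. Indeed, savings equal $-G$, which is constant after $T$.

\emph{Consumption.} Take $\gamma$ bounded. Effort $A$ and consumption $C+\varepsilon(\gamma-rG)$ yield the payoff $\E\int_0^\infty e^{-rt}u_t\,e^{-\eta\varepsilon(\gamma_t-rG_t)}\,dt$, which must peak at $\varepsilon=0$. As $\gamma-rG$ is bounded, we may differentiate under the integral and apply Fubini's theorem:
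\[
  0=\E\int_0^\infty e^{-rt}u_t(\gamma_t-rG_t)\,dt=\E\int_0^Te^{-rt}\gamma_t(u_t-rW_t)\,dt .
\]
Taking $\gamma=\operatorname{sgn}(u-rW)$ on $[0,T]$, with $T$ arbitrary, gives $u_t=rW_t$. The martingale $\int_0^te^{-rs}u_s\,ds+e^{-rt}W_t$ then has differential $e^{-rt}dW_t$. By (d), $W-W_0$ is a stochastic integral with respect to $Z$. The nonnegative supermartingale $-W$ never hits zero, since it would stay there, whereas $W_t<0$ a.s.\ for each $t$. Dividing the integrand by $-\eta r\sigma W$ defines $\beta$ and gives \eqref{euler}.

\emph{Effort.} For $t\leq T$, let $\hat A_t$ be the point of $[A_t-1,A_t+1]$ closest to $\max\{\beta_t,0\}/\phi$. For $t>T$, let $\hat A_t=A_t$. By (c), this effort induces an equivalent law. Put $\gamma\ceq\beta(\hat A-A)$ and $\hat C\ceq C+\gamma-rG$. In \eqref{identity} we then have
\[
  z_t=[\beta_tA_t-h(A_t)]-[\beta_t\hat A_t-h(\hat A_t)]\leq0,
\]
strictly so whenever $t\leq T$ and \eqref{ic} fails. The payoff is $W_0\,\Eh\int_0^\infty re^{-rt}L_te^{\eta z_t}\,dt$, where $W_0<0$, $L_t>0$, and $\Eh L_t\leq1$ by (b). It exceeds $W_0$ unless \eqref{ic} holds almost everywhere on $[0,T]$. \qed

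\subsection*{Proof of Lemma~\ref{L:pay}}

Let $M_t\ceq-\eta r\sigma\int_0^t\beta_s\,dZ_s$, so that $W=W_0\,\cE(M)$. For $p\in(0,1)$, the inequality $\ln\cE(pM)\leq\cE(pM)-1$ gives
\[
  \eta r\,[CE(W_t)-CE(W_0)]=\tfrac12\langle M\rangle_t-M_t
  \ \geq\ \frac{1-p}2\langle M\rangle_t+\frac{1-\cE(pM)_t}p .
\]
By (b), the last term has nonnegative mean and $L^1$ norm at most $2/p$. Substituting into $C_t=h(A_t)+r\,CE(W_t)$ and using Fubini's theorem,
\[
  \E\int_0^\infty e^{-rt}C_t\,dt\ \geq\ CE(W_0)
  +\E\int_0^\infty e^{-rt}\Big[\tfrac\phi2A_t^2+(1-p)\tfrac{\eta r\sigma^2}2\beta_t^2\Big]dt .
\]
Now use $\beta_t^2\geq\phi^2A_t^2$ and let $p\to0$. If $\beta$ is nonnegative and bounded, then $\beta=\phi A$ and $\E M_t=0$, so the same computation gives equality with $p=0$. \qed

\subsection*{Proof of Proposition~\ref{P:optimal}}

By Lemmas~\ref{L:necessary} and~\ref{L:pay} and $CE(W_0)\geq0$, the principal's payoff \eqref{principal} from any feasible contract is at most the planner's payoff \eqref{planner} from the same $(A,\tau)$ with $k=\phihat$. By Proposition~\ref{P:planner}, this is at most $\pi(0)$. The proposed contract satisfies \eqref{euler} and \eqref{ic} with $\beta$ nonnegative and bounded. By Proposition~\ref{P:verify} with $\psi=0$, it is incentive compatible and gives the agent $W_0$, where $CE(W_0)=0$. It attains both bounds. The remaining claims are those of Proposition~\ref{P:planner}. \qed

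\subsection*{Proof of Proposition~\ref{P:compare}}

Proposition~\ref{P:cost} with $k_1=\kappa\phi$ and $k_2=\phi$ gives (ii), (iii), and the first inequality in (i). By (iii), $\pi'=\kappa\phi a<\sqrt\kappa\,\phi a^{FB}=\sqrt\kappa\,v'$ on $(\ux^{FB},\bar x]$. Integrating from $x$ to $\bar x$ gives $b-\pi(x)<\sqrt\kappa\,(b-v(x))$, which is the second inequality. \qed

\subsection*{Proof of Proposition~\ref{P:coupling}}

We follow BCT. By (c), under either policy an active project exits at each end with positive probability. This settles the case $\tau=0$, so let $\rho\ceq\tau\wedge\tau^{FB}>0$. On $[0,\rho]$, the difference $X^{FB}-X$ is $C^1$ and starts at zero. It has a positive derivative at each of its zeros, by Proposition~\ref{P:compare}(iii), so it is positive on $(0,\rho]$. In particular,
\[
  \ux^{FB}<\ux\leq X_\rho<X^{FB}_\rho\leq\bar x .
\]
Thus at $\rho$ the first best succeeds or the second best terminates, while the first best has not terminated and the second best has not succeeded. This gives the pathwise claims. Finally, the second best terminates with positive probability. The first best has then either succeeded or is still active, in which case it succeeds with positive probability. \qed

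\subsection*{Proof of Proposition~\ref{P:scope}}

On the half-line where $b(x)\geq\uv$, the function $F_k(b(x))-b'(x)^2$ is continuous and strictly increasing. It starts negative and is eventually positive. Its unique zero $\bar x_k$ is positive, and it is strictly decreasing in $k$ because $F_k$ is strictly increasing in $k$.

Construct $v_k$ for target $\bar x_k$ and benefit $b(\bar x_k)$, and extend it linearly to the right. The result is $C^1$, convex, and tangent to the concave function $b$ at $\bar x_k$, so $v_k\geq B$. On the linear part, \eqref{hjb} holds with ``$\geq$'', because $F_k(y)\leq2rky$ by \eqref{Fode}. So \eqref{plannerbound} holds for every policy, and the target $\bar x_k$ is optimal for a planner who starts from $0$. The proof of Proposition~\ref{P:optimal} now applies unchanged, giving $\bar x=\bar x_{\phihat}<\bar x_\phi=\bar x^{FB}$. Lastly, $v(\bar x)\geq b(\bar x)=\pi(\bar x)>\uv$, so by \eqref{quad},
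\[
  \bar x-\ux=\int_{\uv}^{\pi(\bar x)}\frac{dy}{\sqrt{F_{\phihat}(y)}}
  <\int_{\uv}^{v(\bar x)}\frac{dy}{\sqrt{F_\phi(y)}}=\bar x-\ux^{FB}.
\]
Hence $\ux>\ux^{FB}$. \qed

\subsection*{Proof of Proposition~\ref{P:verify}}

Fix a strategy $(\hat A,\hat C,\hat Q)$, with savings $S$, Brownian motion $\hat Z$, and breakdown intensity $\hat\lambda\ceq\lambda_0+\lambda_r\hat Q$.

\emph{Step 1: Factoring flow utility.} Define
\begin{align*}
  G_t&\ceq\int_0^t\big[\beta_s(\hat A_s-A_s)+(g\beta_s+\lambda_r\psi_s)(\hat Q_s-Q_s)\big]\,ds,\\
  L&\ceq\cE\Big(-\eta r\int_0^\cdot\big[\sigma\beta_s\,d\hat Z_s+\psi_s\,(dN_s-\hat\lambda_s\,ds)\big]\Big).
\end{align*}
The coefficients of $L$ are bounded, so $L$ is a positive martingale with mean one by (b). The solution to \eqref{Wrisk} is $W_t=W_0L_te^{-\eta rG_t}$. Since $u(A_t,C_t)=rW_t$,
\[
  u(\hat A_t,\hat C_t)=rW_0\,L_t\,e^{\eta z_t},\qquad
  z_t\ceq C_t-\hat C_t+h(\hat A_t)-h(A_t)-rG_t .
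\]
Under obedience, $W=W_0L$ is a martingale and flow utility is $rW$, so $W$ is the continuation utility. In general, the agent's payoff is $W_0I$, where
\[
  I\ceq\Eh\int_0^\infty re^{-rt}L_t\,e^{\eta z_t}\,dt .
\]
As $W_0<0$, it suffices to show that $I\geq1$.

\emph{Step 2: Using the budget constraint.} Let $H_t\ceq\int_0^t[h(\hat A_s)-h(A_s)]\,ds$. By \eqref{icrisk}, $G\leq H$. So \eqref{budget} gives $z\geq(\dot S+\dot H)-r(S+H)$, and therefore, almost surely,
\begin{equation}\label{pv}
  \liminf_{n\to\infty}\int_0^ne^{-rt}z_t\,dt\ \geq\ \liminf_{n\to\infty}e^{-rn}(S_n+H_n)\ \geq\ 0 .
\end{equation}
The last inequality holds because $e^{-rn}S_n\to0$ and $H_n\geq-n\|\beta\|_\infty^2/(2\phi)$.

\emph{Step 3: Weighting paths by $L_T$.} Fix a date $T$. Let $\ell_t\ceq\ln(L_{t\vee T}/L_T)$, which is zero for $t\leq T$. For $t>T$,
\[
  \ell_t=-\eta r\sigma\int_T^t\beta_s\,d\hat Z_s+\int_T^t\ln(1-\eta r\psi_s)\,dN_s
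  +\int_T^t\big[\eta r\psi_s\hat\lambda_s-\tfrac12(\eta r\sigma\beta_s)^2\big]ds .
\]
The integrands and the intensity are bounded, so $\Eh[\,|\ell_t|\mid\mathcal F_T]\leq K(1+t-T)$ for a constant $K$ independent of $t$ and $T$. Because $L$ is a martingale, we may replace $L_t$ in $I$ by $L_{t\vee T}=L_Te^{\ell_t}$. Then
\begin{align*}
  I&=\Eh\Big[L_T\int_0^\infty re^{-rt}e^{\eta z_t+\ell_t}\,dt\Big]\\
  &\geq\Eh\Big[L_T\Big(1-\int_T^\infty re^{-rt}|\ell_t|\,dt\Big)\Big]
  \ \geq\ 1-K\Big(1+\frac1r\Big)e^{-rT}.
\end{align*}
The first inequality holds path by path: integrate $e^{\eta z_t+\ell_t}\geq1+\eta z_t-|\ell_t|$ against $re^{-rt}$ over $[0,n]$, let $n\to\infty$, and use \eqref{pv}. The second follows by conditioning on $\mathcal F_T$. Letting $T\to\infty$ gives $I\geq1$. \qed

\end{document}
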